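\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\lw}{LW}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\tor}{Tor}

\begin{document}

\title{Short proofs for graded algebras with Lyndon obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Zhou and Lu on graded algebras whose obstructions are Lyndon words. The homological invariants come from a presentation with quadratic obstructions, and Artin-Schelter regularity comes from writing the algebras as iterated Ore extensions.
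\end{abstract}

\maketitle

\section*{Introduction}

When the obstructions of a graded algebra $A$ are Lyndon words, much of $A$ is determined by the set $U$ of its irreducible Lyndon words. Gateva-Ivanova and Fl{\o}ystad \cite{GF} showed this for monomial algebras. In general, the theorem of Zhou and Lu \cite[Theorem 2.11]{ZL} gives a basis, the Hilbert series and the growth of $A$ and, for finite $U$, the global dimension and the last term of the minimal resolution of $k_A$. Later accounts include \cite{GI2} and \cite[Appendix A]{Zh}. The hard part is homological. In \cite{GF,ZL} it rests on an analysis of Anick's chains on the original generators, and \cite{GI2} also uses a comparison theorem from \cite{GI1}.

We avoid that analysis by taking all of $U$ as the generating set. The obstructions then have length two (Proposition \ref{quadratic}), the chains are just the subsets of $U$, and the theorem can be read off (Theorem \ref{invariants}). Enlarged generating sets of this kind go back to Anick's atoms \cite{An1}; see \cite[Section 3]{GF}. One is also used in \cite[Lemma 3.3]{ZL}, for special relations, to test the Gr\"obner property. Our observation is that the resolution should be computed on these generators.

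Zhou and Lu go on to construct two families of Artin-Schelter regular algebras \cite[Theorems 3.8 and 3.15]{ZL}, using Kharchenko's straightening rules, hard super-letters and filtration \cite{Kh}. We prove both theorems without these tools (Theorems \ref{first} and \ref{second}) by showing that the algebras are iterated Ore extensions. The closest earlier result is that of Zhou, Shen and Lu \cite{ZSL}, who obtained such extensions for connected graded Hopf algebras by developing Kharchenko's method; see also \cite{YZ}. Here the first family needs only the Leibniz rule. For the second, the commutation relations follow from a homomorphism that translates one generator by a new variable and fixes the smaller ones.

Section 1 fixes notation and states the results we quote: standard facts on Gr\"obner bases and Lyndon words, Anick's resolution, and permanence properties of Ore extensions. Section 2 treats the invariants and Section 3 the two constructions. No result of \cite{ZL} or \cite{Kh} is used in the proofs.

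The base field $k$ is arbitrary; the characteristic zero assumption of \cite{ZL} is not needed.

\section{Preliminaries}

\subsection{Gr\"obner bases and Anick's resolution}
Let $X=\{x_1<\cdots<x_n\}$ be an alphabet whose letters have positive integer degrees, and let $T=k\langle X\rangle$. For words $w,w'$, write $w\ll w'$ if $w=rx_is$ and $w'=rx_js'$ with $i<j$. This relation is transitive, and $w\ll w'$ implies $awb\ll aw'c$ for all words $a,b,c$. Following \cite{ZL}, the lexicographic order is defined by
\[
w<w'\quad\Longleftrightarrow\quad w\ll w'\ \text{ or }\ w'\text{ is a proper prefix of }w .
\]
The relations $<$ and $\ll$ agree on words of equal degree. The \emph{leading word} $\lw(f)$ of a nonzero homogeneous $f\in T$ is the greatest word occurring in it.

Let $I$ be a proper homogeneous ideal and $A=T/I$. A word is \emph{reducible} if it is the leading word of an element of $I$. It is an \emph{obstruction} if it is reducible and its proper factors are not. The irreducible words form a basis of $A$, and each word $w$ is congruent modulo $I$ to a combination of irreducible words $w'\leq w$ of the same degree. A homogeneous generating set $G$ of $I$ is a \emph{Gr\"obner set} if every reducible word has a factor in $\lw(G)$. By the Diamond Lemma \cite{Be}, this agrees with the definition by compositions.

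Suppose that the letters are irreducible. A \emph{$p$-chain} is a sequence $(v_1,\dots,v_p)$ of non-empty irreducible words such that $v_1$ is a letter and each $v_iv_{i+1}$ is reducible but has no reducible proper prefix. Thus $v_iv_{i+1}$ ends in an obstruction longer than $v_{i+1}$. The degree of the chain is $\deg(v_1\cdots v_p)$, and the empty sequence is the only $0$-chain.

\begin{proposition}[{\cite[Theorem 1.4]{An2}}]\label{anick}
The trivial module $k_A$ has a graded free resolution whose $p$-th term has a homogeneous basis indexed by the $p$-chains, with the same degrees.
\end{proposition}

The generating set $X$ need not be minimal here.

\subsection{Lyndon words}
A non-empty word is \emph{Lyndon} if it is greater than each of its non-empty proper suffixes. Let $\mathbb L$ be the set of Lyndon words. We use the following facts from \cite[Section 5.1]{Lo}, where the order is the opposite one.
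\begin{enumerate}
\item[(L1)] If $u>v$ are Lyndon, then $uv$ is Lyndon and $u>uv>v$.
\item[(L2)] Every word is uniquely a product $u_1\cdots u_r$ of Lyndon words with $r\geq0$ and $u_1\leq\cdots\leq u_r$.
\item[(L3)] Let $u\in\mathbb L\setminus X$ and write $u=u'u''$, where $u''$ is the longest proper Lyndon suffix. Then $u'$ is Lyndon. We put $\sh(u)=(u',u'')$.
\item[(L4)] If $u>v$ are Lyndon, and $u$ is a letter or $u''\leq v$, then $\sh(uv)=(u,v)$.
\end{enumerate}
In (L3) we have $u''\ll u<u'$.

\begin{lemma}\label{compare}
Let $u$ be a Lyndon word and let $w_1,\dots,w_r$ be words greater than $u$. If $\deg(w_1\cdots w_r)\geq\deg(u)$, then $u\ll w_1\cdots w_r$.
\end{lemma}

\begin{proof}
Take the least $i$ for which $w_1\cdots w_i$ is not a proper prefix of $u$, and write $u=w_1\cdots w_{i-1}s$. Then $s$ is non-empty, so $s\leq u<w_i$. As $w_i$ is not a proper prefix of $s$, we get $s\ll w_i$.
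\end{proof}

\subsection{Artin-Schelter regular algebras}
A connected graded algebra $A$ is \emph{AS-regular} of dimension $d$ and \emph{Gorenstein parameter} $l$ if $\gldim A=d<\infty$, $\gkdim A<\infty$, $\ext^i_A(k,A)=0$ for $i\neq d$, and $\ext^d_A(k,A)\cong k(l)$.

\begin{proposition}\label{ore}
Let $A=k[y_1][y_2;\sigma_2,\delta_2]\cdots[y_d;\sigma_d,\delta_d]$ be a graded iterated Ore extension, where the $y_i$ have positive degrees and the $\sigma_i$ are graded automorphisms. Then $A$ is strongly Noetherian, Auslander-regular, Cohen-Macaulay and AS-regular.
\end{proposition}

The first three properties are preserved by each extension; see \cite[Proposition 4.1]{ASZ} and \cite[Lemma, p.~184]{LS}, or \cite[Lemma 5.3]{ZZ}. AS-regularity then follows from \cite[Theorem 6.3]{Le}.

\section{Invariants of graded algebras}

In this section we find the basis of irreducible words, change the generators, and deduce the main theorem.

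\begin{definition}
A set $U$ with $X\subseteq U\subseteq\mathbb L$ is \emph{closed} if all Lyndon factors of its members belong to it. We write $\Phi(U)$ for the set of words in $\mathbb L\setminus U$ whose proper Lyndon factors all lie in $U$.
\end{definition}

The standing hypothesis is the following.
\begin{enumerate}
\item[(H)] $U$ is closed, $G$ is a Gr\"obner set of homogeneous polynomials with $\Phi(U)\subseteq\lw(G)\subseteq\mathbb L\setminus U$, $I=(G)$ and $A=T/I$.
\end{enumerate}

\begin{lemma}\label{basis}
Under {\rm(H)}, the set of obstructions is $\Phi(U)$, and the irreducible words are the non-decreasing products of words in $U$.
\end{lemma}

\begin{proof}
Every word in $\mathbb L\setminus U$ has a factor in $\Phi(U)$. Hence a word is reducible if and only if it has a factor in $\mathbb L\setminus U$. This gives the first assertion and, by (L2), shows that irreducible words have the stated form.

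Conversely, let $v$ be a Lyndon factor of $u_1\cdots u_r$, where $u_1\leq\cdots\leq u_r$ lie in $U$. If $v$ is not a factor of a single $u_i$, then it begins with a non-empty suffix $s$ of some $u_i$ and ends with a non-empty prefix $p$ of some $u_j$, $j>i$. This gives $v<s\leq u_i\leq u_j\leq p<v$, which is absurd. So $v\in U$, and $u_1\cdots u_r$ is irreducible.
\end{proof}

Suppose that $U$ is finite. Take a new alphabet $Z=\{z_u\mid u\in U\}$, ordered as $U$ is, with $\deg(z_u)=\deg(u)$. The graded homomorphism
\[
\pi:k\langle Z\rangle\to A,\qquad z_u\mapsto u+I,
\]
is surjective because $X\subseteq U$.

\begin{proposition}\label{quadratic}
Assume {\rm(H)}, with $U$ finite. The obstructions of $\ker\pi$ are the words $z_uz_v$ with $u>v$. Consequently $k_A$ has a graded free resolution with terms
\[
F_p=\bigoplus_{S\subseteq U,\ \#(S)=p}A\Big(-\sum_{u\in S}\deg(u)\Big).
\]
\end{proposition}

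\begin{proof}
Let $u>v$ in $U$. Modulo $I$, the Lyndon word $uv$ is a combination of words $w_1\cdots w_r\leq uv$ of the same degree, with $w_1\leq\cdots\leq w_r$ in $U$. By Lemma \ref{compare}, the $w_i$ cannot all exceed $uv$. So $w_1\leq uv<u$, and $z_{w_1}\cdots z_{w_r}\ll z_uz_v$. Thus $z_uz_v$ is the leading word of an element of $\ker\pi$.

It follows that the irreducible words on $Z$ are non-decreasing. They span $A$, while all the non-decreasing words are linearly independent in $A$ by Lemma \ref{basis} and (L2). Hence the two sets coincide, which proves the first assertion. The $p$-chains are therefore the sequences $(z_{u_1},\dots,z_{u_p})$ with $u_1>\cdots>u_p$, and Proposition \ref{anick} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.11]{ZL}}]\label{invariants}
Under {\rm(H)}, the following hold.
\begin{enumerate}
\item The obstructions of $A$ are the words in $\Phi(U)$.
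\item The irreducible words are the products $u_1\cdots u_r$ with $r\geq0$ and $u_1\leq\cdots\leq u_r$ in $U$.
\item $H_A(t)=\prod_{u\in U}(1-t^{\deg(u)})^{-1}$ and $\gkdim A=\#(U)$.
\item $\gldim A\leq\#(\Phi(U))+1$.
\item If $U$ is finite, then $\gldim A=\#(U)$, and the minimal free resolution of $k_A$ ends with $A(-l)$, where $l=\sum_{u\in U}\deg(u)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are Lemma \ref{basis}.

(3) The Hilbert series follows from (2) and (L2). Since $A$ is finitely generated, its Hilbert series determines $\gkdim A$. For finite $U$ the series is that of a weighted polynomial ring in $\#(U)$ variables. For infinite $U$ it dominates such series with arbitrarily many variables.

(4) Let $(v_1,\dots,v_p)$ be a chain on the alphabet $X$, and let $w_i\in\Phi(U)$ be the obstruction ending $v_iv_{i+1}$. Then $w_i=a_iv_{i+1}$ with $a_i$ a non-empty suffix of $v_i$. So $a_{i+1}$ is a proper suffix of $w_i$ and a proper prefix of $w_{i+1}$, whence $w_i>a_{i+1}>w_{i+1}$. Thus $p-1\leq\#(\Phi(U))$. Now use Proposition \ref{anick} and the equality $\gldim A=\operatorname{pd}k_A$.

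(5) Let $d=\#(U)$. In Proposition \ref{quadratic} we have $F_p=0$ for $p>d$ and $F_d=A(-l)$, while $F_{d-1}$ is generated in degrees less than $l$. The map $F_d\otimes_Ak\to F_{d-1}\otimes_Ak$ is therefore zero. Hence $\tor^A_d(k,k)\cong k(-l)$ and $\tor^A_p(k,k)=0$ for $p>d$. The $p$-th term of the minimal resolution is $\tor^A_p(k,k)\otimes A$, so we are done.
\end{proof}

\begin{remark}
The arguments for (1)--(4) are essentially those of \cite{GF,ZL}. The saving is in (5), where Proposition \ref{quadratic} replaces Lemmas 1.8, 2.7, 2.8 and Propositions 2.4, 2.10 of \cite{ZL}. It also bounds every graded Betti number of $k_A$ by the corresponding one for a polynomial ring with variables of degrees $\deg(u)$, $u\in U$.
\end{remark}

\section{Artin-Schelter regular algebras from Lyndon words}

Fix a matrix $q=(q_{ij})$ with entries in $k^\times$. Define $q_{u,v}$ for words $u,v$ by requiring it to be multiplicative in each argument, with $q_{x_i,x_j}=q_{ij}$. The bilinear bracket on $T$ given on words by $[u,v]=uv-q_{u,v}vu$ satisfies the Leibniz rule
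\begin{equation}\label{leibniz}
[uv,w]=u[v,w]+q_{v,w}[u,w]v .
\end{equation}
Put $[x]=x$ for $x\in X$, and $[u]=[[u'],[u'']]$ for a Lyndon word with $\sh(u)=(u',u'')$. Let $N_u$ be the span of the words $w\ll u$; it is a right ideal of $T$. By induction, using $u''\ll u$, the polynomial $[u]$ is a combination of rearrangements of $u$ and
\begin{equation}\label{leading}
[u]\in u+N_u .
\end{equation}
We write $y_u$ for the image of $[u]$ in the quotient $A$ under consideration. The image of $[[u],[v]]$ is then $[y_u,y_v]:=y_uy_v-q_{u,v}y_vy_u$.

\begin{lemma}\label{criterion}
Assume {\rm(H)}, with $U$ finite, and one of the following:
\begin{enumerate}
\item[(a)] for all $u>v$ in $U$, $[y_u,y_v]$ lies in the subalgebra generated by the $y_w$ with $w\in U$, $w>v$;
\item[(b)] for all $u>v$ in $U$, $[y_u,y_v]$ lies in the subalgebra generated by the $y_w$ with $w\in U$, $w<u$.
\end{enumerate}
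Then $A$ is a graded iterated Ore extension of $k$. It is strongly Noetherian, Auslander-regular, Cohen-Macaulay, and AS-regular of dimension $d=\#(U)$ and Gorenstein parameter $l=\sum_{u\in U}\deg(u)$.
\end{lemma}

\begin{proof}
List the $y_u$, $u\in U$, as $y_1,\dots,y_d$, in decreasing order of $u$ in case (a) and in increasing order in case (b). Let $B_j$ be the subalgebra generated by $y_1,\dots,y_j$, so that $B_0=k$ and $B_d=A$. In both cases
\[
y_jy_i\in k^\times y_iy_j+B_{j-1}\qquad(i<j).
\]
Hence $y_jB_{j-1}\subseteq B_{j-1}y_j+B_{j-1}$, and the monomials $y_1^{m_1}\cdots y_j^{m_j}$ span $B_j$. They are linearly independent by the case $j=d$ and Theorem \ref{invariants}(3). So $B_j$ is a free left $B_{j-1}$-module on the powers of $y_j$, and the equation $y_jb=\sigma(b)y_j+\delta(b)$ defines a graded endomorphism $\sigma$ and a $\sigma$-derivation $\delta$ of $B_{j-1}$. As $\sigma$ rescales the generators by nonzero scalars, it is surjective, and so bijective in each degree. Thus Proposition \ref{ore} applies. By Theorem \ref{invariants}(5), the global dimension is $d$ and $\ext_A^d(k,A)$ is a quotient of $A(l)$, so the parameter is $l$.
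\end{proof}

The first construction needs only the next lemma. It is the elimination step familiar from Hall bases \cite{Re}, and a weak form of \cite[Lemma 6]{Kh} whose proof needs no Jacobi identity.

\begin{lemma}\label{elimination}
For Lyndon words $u>v$, the polynomial $[[u],[v]]$ lies in the subalgebra generated by the $[w]$ with $w\in\mathbb L$, $w>v$.
\end{lemma}

\begin{proof}
Fix $v$ and use induction on the length of $u$. If $u$ is a letter or $u''\leq v$, then $[[u],[v]]=[uv]$ by (L4), and $uv>v$. Otherwise $u'>u''>v$. By \eqref{leibniz}, $[[u],[v]]$ lies in the subalgebra generated by $[u']$, $[u'']$, $[[u'],[v]]$ and $[[u''],[v]]$, and the induction hypothesis applies to the last two.
\end{proof}

\begin{definition}
For a closed set $U$, let $\bar\Phi(U)$ consist of the words $v\in\mathbb L\setminus U$ with $v',v''\in U$, where $\sh(v)=(v',v'')$. Put $G(U,q)=\{[v]\mid v\in\bar\Phi(U)\}$ and $A(U,q)=T/(G(U,q))$.
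\end{definition}

\begin{theorem}[{\cite[Theorem 3.8]{ZL}}]\label{first}
Let $U$ be finite and closed, and suppose that $G(U,q)$ is a Gr\"obner set. Then all the conclusions of Lemma \ref{criterion} hold for $A(U,q)$.
\end{theorem}

\begin{proof}
Hypothesis (H) holds because $\lw(G(U,q))=\bar\Phi(U)\supseteq\Phi(U)$. As observed in \cite{ZL}, $y_w=0$ for all $w\in\mathbb L\setminus U$. Indeed, either $w\in\bar\Phi(U)$, or one of $y_{w'},y_{w''}$ vanishes by induction on length. Lemma \ref{elimination} now gives condition (a) of Lemma \ref{criterion}.
\end{proof}

The second construction uses a coproduct. Let $c(u\otimes v)=q_{u,v}v\otimes u$, and give $T\otimes T$ the product defined on words by
\[
(r\otimes s)(r'\otimes s')=q_{s,r'}\,rr'\otimes ss' .
\]
Let $\Delta:T\to T\otimes T$ be the algebra homomorphism with $\Delta(x)=x\otimes1+1\otimes x$ for $x\in X$. A polynomial $f$ is \emph{primitive} if $\Delta(f)=f\otimes1+1\otimes f$. For a word $v$, define automorphisms of $T$ by $\sigma_v(w)=q_{v,w}w$ and $\tau_v(w)=q_{w,v}w$ on words $w$.

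\begin{lemma}\label{coproduct}
For every Lyndon word $u$, we have $\Delta([u])\in1\otimes[u]+[u]\otimes1+T\otimes N_u$.
\end{lemma}

\begin{proof}
This is clear for letters. Let $\sh(u)=(a,b)$ and assume it for $a$ and $b$. Since $u=ab$ and $b\ll u$, \eqref{leading} shows that $N_u$ contains $N_a$, $N_b$, $[b]$ and $[a]N_b$. So the subalgebra $K=T\otimes(k+N_u)$ contains both $\Delta([a])-1\otimes[a]$ and $\Delta([b])$. Therefore
\[
\Delta([u])\equiv(1\otimes[a])\,\Delta([b])-q_{a,b}\,\Delta([b])\,(1\otimes[a])\pmod K .
\]
If a tensor of words $r\otimes s$ occurs in $\Delta([b])$, then $q_{a,b}=q_{a,r}q_{a,s}$, so $r\otimes s$ contributes $q_{a,r}\,r\otimes[[a],s]$ to the right side. Thus $1\otimes[b]$ contributes $1\otimes[u]$, and $[b]\otimes1$ contributes $0$. The remaining terms have $s\in N_b$ and contribute elements of $T\otimes N_u$. Hence $\Delta([u])\in1\otimes[u]+K$. Finally, the component of any $\Delta(f)$ in $T\otimes1$ is $f\otimes1$.
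\end{proof}

\begin{lemma}\label{translation}
Assume {\rm(H)} and let $v\in U$. Suppose that $\sigma_v(I)\subseteq I$ and $\Delta(I)\subseteq I\otimes T+T\otimes I$. Let $B\subseteq A$ be the subalgebra generated by the $y_u$ with $u\in U$, $u\leq v$. Let $A[\xi;\sigma_v]$ be the skew polynomial ring in which $\xi a=\sigma_v(a)\xi$. Then there is an algebra homomorphism $\varphi_v:B\to A[\xi;\sigma_v]$ with
\[
\varphi_v(y_v)=y_v+\xi,\qquad\varphi_v(y_u)=y_u\quad(u\in U,\ u<v).
\]
\end{lemma}

\begin{proof}
Let $E=\bigcup_{m\geq1}N_{v^m}$. Since $ET\subseteq E$ and $vE\subseteq E$, the space $W=k[v]\oplus E$ is a subalgebra of $T$ with ideal $E$.

The powers of $v$ are irreducible by Lemma \ref{basis}. Let $\chi:T\to k[\xi]$ be the linear map that kills $I$, sends $v^m$ to $\xi^m$ for $m\geq0$, and kills the other irreducible words. A word in $E$ is congruent to a combination of irreducible words of the same degree not exceeding it. These lie in $E$ again, so $\chi(E)=0$. Define
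\[
\psi:T\otimes T\to A[\xi;\sigma_v],\qquad f\otimes g\mapsto(f+I)\chi(g).
\]
This map is multiplicative on $T\otimes W$, because it kills the ideal $T\otimes E$ and
\[
(f\otimes v^i)(g\otimes v^j)=f\sigma_v^i(g)\otimes v^{i+j}.
\]

If $u<v$ is Lyndon, then $u\in E$ by Lemma \ref{compare}, so $N_u\subseteq E$ and $[u]\in E$. Also $N_v\subseteq E$ and $[v]\in v+E$. Lemma \ref{coproduct} now gives
\[
\Delta([u])\in[u]\otimes1+T\otimes E\quad(u<v),\qquad
\Delta([v])\in[v]\otimes1+1\otimes v+T\otimes E .
\]
So $\psi\Delta$ is multiplicative on the subalgebra generated by the $[u]$ with $u\leq v$, and it takes the required values on the generators. Since $\psi\Delta(I)=0$, it induces $\varphi_v$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.15]{ZL}}]\label{second}
Assume {\rm(H)}, with $U$ finite. Suppose that the elements of $G$ are primitive and that $kG\otimes T+T\otimes kG$ is stable under $c$. Then all the conclusions of Lemma \ref{criterion} hold for $A$.
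\end{theorem}

\begin{proof}
Let $g\in G$ and $x\in X$. The tensors $c(x\otimes g)=\sigma_x(g)\otimes x$ and $c(g\otimes x)=x\otimes\tau_x(g)$ vanish in $(T/kG)\otimes(T/kG)$. Since $x\notin I$, this forces $\sigma_x(g),\tau_x(g)\in kG$. Thus $I$ is stable under all $\sigma_v$ and $\tau_v$, which makes $I\otimes T+T\otimes I$ an ideal of $T\otimes T$. This ideal contains $\Delta(G)$ and hence $\Delta(I)$. So Lemma \ref{translation} applies to every $v\in U$.

By \eqref{leading} and Lemma \ref{basis}, the products $y_{u_1}\cdots y_{u_r}$ with $u_1\leq\cdots\leq u_r$ in $U$ form a basis of $A$. Let $z>u$ in $U$ and expand $a=[y_z,y_u]$ in this basis. Suppose that some $y_v$ with $v\geq z$ occurs, and take the greatest such $v$. Then
\[
a=\sum_{j=0}^ma_jy_v^j,\qquad m\geq1,\quad a_m\neq0,
\]
where the $a_j$ are polynomials in the $y_w$ with $w\in U$, $w<v$. Hence $\varphi_v(a)=\sum_ja_j(y_v+\xi)^j$ has degree $m$ in $\xi$. On the other hand, $\varphi_v(a)=a$. This is clear if $v>z$, and for $v=z$ it follows from $\xi y_u=q_{z,u}y_u\xi$. The contradiction shows that only the $y_w$ with $w<z$ occur in $a$, which is condition (b) of Lemma \ref{criterion}.
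\end{proof}

\begin{remark}
Lemma \ref{coproduct} is a weak form of Kharchenko's coproduct formula \cite{Kh}, and the passage from $W$ to $W/E$ is in the spirit of the subquotients of Gra\~na and Heckenberger \cite{GH}. In \cite{Kh,GH,ZSL} the error terms are placed in subalgebras generated by brackets, so the straightening rules must be proved first. Here they are placed in the right ideals $N_u$, which are spanned by words, and the commutation relations are deduced afterwards from $\varphi_v$.
\end{remark}

\end{document}
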